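\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propose}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sM}{{\sf M}}
\newcommand{\sN}{{\sf N}}
\newcommand{\sG}{{\sf G}}
\newcommand{\sL}{{\sf L}}
\newcommand{\su}{{\sf u}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Tb}{\overline{T}}
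\newcommand{\MQ}{\mathcal{M}_{1,\Q}}
\newcommand{\Og}{\mathbf{Og}}
\newcommand{\tube}{\mathopen{]}A_0\mathclose{[}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dens}{d}

\begin{document}
\title{Ogus realization of $1$-motives with few Frobenii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Ogus realization of $1$-motives over a number field stays fully faithful, with essential image stable under subquotients, if the Frobenii are kept only on a set of primes of density greater than $1/2$. This bound is optimal. We also prove that, up to algebraic coefficients, a single Frobenius determines the morphisms between two $1$-motives, at any place in an explicit set of positive density.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\sM$ be a $1$-motive over a number field $K$. At almost every place $v$, crystalline theory puts a semilinear Frobenius $F_v$ on the completion of the de Rham realization $T(\sM)$. Following Ogus \cite{Og}, one expects these operators to play the part that the Galois action plays in the $\ell$-adic realization. Andreatta, Barbieri-Viale and Bertapelle confirmed this for morphisms: a $K$-linear map $T(\sM)\to T(\sN)$ commuting with almost all $F_v$ comes from a unique morphism in the category $\MQ$ of $1$-motives up to isogeny \cite[Thm.~3.3.5]{ABB}. Their proof, like the earlier one for abelian varieties \cite[\S 7.4]{An}, rests on Bost's algebraicity theorem \cite{Bo}.

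The aim of this paper is to find out how many Frobenii are needed. Keeping only the $F_v$ with $v$ in a set $S$ gives a functor
\[T_S\colon \MQ\to \Og_S(K).\]
We show that {\it if $S$ has density greater than $1/2$, then $T_S$ is fully faithful and its essential image is stable under subquotients} (Theorem \ref{main1}). Over every number field, fullness fails for some set of density $1/2$ (Example \ref{sharp}).

The maps responsible for this failure are linear combinations of geometric morphisms with algebraic coefficients. Our second result says that, up to such combinations, one place is enough. Let $\pi_v$ be the linear Frobenius, and let $K_A$ be the field of definition of the endomorphisms of the product $A$ of the abelian parts of $\sM$ and $\sN$. We define {\it regular} places by a condition on the eigenvalues of $\pi_v$, and show that they have density $1/[K_A:K]$. At {\it each} regular place of good reduction,
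\[\Hom(\sM_{K_v},\sN_{K_v})\otimes\Kb\;\simeq\;\Hom_{\pi_v}\bigl(T(\sM)\otimes\Kb,\,T(\sN)\otimes \Kb\bigr)\]
(Theorem \ref{main2}). Thus, after a finite extension of $K$, any single place outside a set of density zero will do. Both theorems are unconditional. In particular, the Mumford--Tate conjecture is not used.\\

The closest earlier work is that of Tang \cite{Ta}. Building on Gasbarri \cite{Ga} and Herblot \cite{He}, she obtains fullness for abelian varieties and sets of density one \cite[\S 2.3]{Ta}. She also points out that a version of Bost's theorem for the linear Frobenii is missing, apart from a few cases \cite[\S 1.4]{Ta}. Corollary \ref{relative} supplies it for all $1$-motives. The extensions of \cite{ABB} to other categories of motives in \cite{CLM} and \cite{Maz} use almost all places. Theorem \ref{main2} is in the spirit of the conjectures of Ancona and Fr\u{a}\c{t}il\u{a} on Andr\'e's $p$-adic periods \cite{AF}.\\

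Both theorems are reduced to abelian varieties in Section 2. There we combine the description of the Frobenius splitting by logarithms, which is the key lemma of \cite{ABB}, with the $p$-adic analytic subgroup theorem. (The latter is applied to other $p$-adic periods of $1$-motives in \cite{MS}.)

For the first theorem we use an algebraicity criterion of the type introduced by the Chudnovskys \cite{CC}, with densities as in \cite{He} and \cite{Ta}. For a formal leaf of half the ambient dimension it requires density above $3/4$ (compare \cite[\S 5]{Ta}). We reach $1/2$ by adjoining the horizontal section of the Poincar\'e biextension, which provides $m^2$ functions on a leaf whose dimension is only linear in $m$ (Section 3).

For the second theorem we run a transcendence argument on the rigid tube of an abelian subvariety of the special fiber (Section 4). Its normal bundle is trivial, so line bundles have few sections on the tube. This count is a $p$-adic relative of the ones made on formal neighbourhoods in \cite{Ha} and \cite{Bo}.\\

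We do not know whether the semilinear Frobenius at an {\it arbitrary} place of good reduction suffices; see Remark \ref{open}.

\subsubsection*{Notation}
For a finite place $v$ of $K$ we write $K_v$, $\cO_v$, $k_v$, $p_v$ for the completion, its ring of integers, the residue field and its characteristic. We put $n_v=[k_v:\mathbb F_{p_v}]$. If $v$ is unramified over $\Q$, then $\sigma_v$ is the Frobenius of $K_v$. When working at one place we fix an embedding $\Kb\subset \Kb_v$ of algebraic closures. A place is {\it good} for $\sM$ if it is unramified, $p_v>2$, and $\sM$ extends to a $1$-motive over $\cO_v$. Morphisms of $1$-motives and of semiabelian varieties are taken up to isogeny. In estimates, $c$ denotes positive constants independent of the parameters.

\section{Partial Ogus categories}

\subsection{The category $\Og_S(K)$}
Let $S$ be an infinite set of unramified places of $K$. An object of $\Og_S(K)$ is a finite dimensional $K$-vector space $V$ with bijective $\sigma_v$-semilinear maps $F_v$ on $V\otimes K_v$, for almost all $v\in S$. Morphisms are the $K$-linear maps commuting with $F_v$ for almost all $v\in S$. This is a $\Q$-linear abelian category whose objects have finite length. If $S$ consists of all unramified places, it is the category $\Og(K)$ of \cite[\S 1.1]{ABB}.

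\begin{defn}
As in \cite[\S 2.3]{Ta}, the {\it density} of $S$ is
\[\dens(S)=\liminf_{x\to\infty}\ \frac{1}{[K:\Q]\log x}\sum_{v\in S,\ p_v\le x}\frac{n_v\log p_v}{p_v}.\]
\end{defn}

If $S$ consists of the places above a set of primes of natural density $\beta$, then $\dens(S)=\beta$. The density does not change when we remove finitely many places or pull $S$ back to a finite extension. By {\it natural density} of a set of places we mean the usual notion, with places ordered by norm.

\begin{lemma}\label{field}
Let $L/K$ be a finite extension and $E\subset L$ a subfield. If $\sigma_w$ is the identity on $E$ for almost all places $w$ of $L$ above $S$, then $\dens(S)\le 1/[E:\Q]$.
\end{lemma}
\begin{proof}
Such a $w$ lies above a place of $E$ of degree one. By Mertens' formula for $E$, these places have density $1/[E:\Q]$. Compare the two pull-backs to $L$.
\end{proof}

\subsection{The realization}\label{facts}
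Let $\sM=[\su\colon \sL\to \sG]$ be a $1$-motive over $K$, and $[\su^\natural\colon \sL\to E(\sM)]$ its universal vector extension, with vector part $\V(\sM)$. For a semiabelian variety we write $\sG^\natural=E(\sG)$. Put $T(\sM)=\Lie E(\sM)$ and $\Tb(\sM)=T(\sM)\otimes\Kb$. The operators $F_v$ of \cite[\S 3.2]{ABB}, at the good places in $S$, make $T(\sM)$ an object $T_S(\sM)$ of $\Og_S(K)$. We set $\pi_v=F_v^{-n_v}$ and extend it linearly to $\Tb(\sM)\otimes_{\Kb}\Kb_v$. We shall use the following known facts, in which $v$ is good.

\begin{itemize}
\item[(a)] The functor $T$ is exact. Both $T$ and $F_v$ are compatible with extensions of $K$ unramified at $v$. The operator $\pi_v$ is induced by the Frobenius endomorphism of the special fiber. Its eigenvalues on $\gr^W_{-i}$ are Weil numbers of weight $i$. So maps commuting with $\pi_v$ respect the weight filtration \cite[\S 3.2]{ABB}.

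\item[(b)] For $\Kb\subset\C$ one has $T(\sM)\otimes\C\simeq T_\Z(\sM_\C)\otimes\C$, and the Betti realization $T_\Z$ is faithful \cite[10.1.3, 10.1.8]{De}. Hence
\[\Hom(\sM_{\Kb},\sN_{\Kb})\otimes_\Q\Kb\to \Hom_{\Kb}(\Tb(\sM),\Tb(\sN))\]
is injective. We call the maps in its image {\it motivic}.

\item[(c)] Cartier duality gives a functorial perfect pairing $T(\sM)\otimes T(\sM^*)\to K$ with $\langle F_vx,F_vy\rangle=p_v^{-1}\sigma_v\langle x,y\rangle$ (\cite[10.2.7]{De}, \cite{Ber}, \cite[Thm.~A$'$, \S\S 3--4]{ABV}). For an abelian variety $A$, the annihilator of $\V(A)$ is $\V(A^*)$.

\item[(d)] For an abelian variety $A$, the space $T(A)$ is dual to $H^1_{\rm dR}(A)$, compatibly with Frobenius. The lattice $\Lambda=T(A_{\cO_v})$, with the operators $p_vF_v$ and $F_v^{-1}$, is the covariant Dieudonn\'e module of $A_{k_v}$ \cite[Thm.~A]{ABV}. In particular,
\begin{equation}\label{hodge}
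F_v^{-1}\Lambda=\V(A_{\cO_v})+p_v\Lambda .
\end{equation}

\item[(e)] If $\sL$ is constant, the unique Frobenius equivariant section $\delta_\sM$ of $T(\sM)\otimes K_v\to \sL\otimes K_v$ sends $x\in \sL$ to the $v$-adic logarithm of $\su^\natural(x)$ \cite[Lemma 3.3.1]{ABB}.
\end{itemize}

\begin{lemma}\label{coeff}
Let $f=\sum c_iT(\varphi_i)$ be motivic, where $(\varphi_i)$ is a basis of $\Hom(\sM_{\Kb},\sN_{\Kb})$.
\begin{enumerate}
\item If $f$ is a morphism in $\Og_S(K)$ and $\dens(S)>0$, then the $c_i$ generate a field of degree at most $1/\dens(S)$. If $\dens(S)>1/2$, then $f$ comes from $\Hom(\sM,\sN)$.
\item At a good place $v$, the map $f$ commutes with $\pi_v$ if and only if it comes from $\Hom(\sM_{K_v},\sN_{K_v})\otimes\Kb$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $L/K$ be a finite extension containing the $c_i$, over which the $\varphi_i$ are defined. For almost all $w$ above $S$, the operator $F_w$ commutes with $f$ and with the $T(\varphi_i)$. So $\sigma_w(c_i)=c_i$ by (b), and Lemma \ref{field} applies. If $\dens(S)>1/2$ we get $f=T(\varphi)$ with $\varphi\in\Hom(\sM_{\Kb},\sN_{\Kb})$. Since $f$ is defined over $K$, the morphism $\varphi$ is Galois invariant.

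(2) A geometric morphism $\varphi$ is defined over an unramified extension of $K_v$, since the $\ell$-adic realizations are unramified. On the special fiber, conjugation by the Frobenius endomorphisms is the action of the Frobenius element $\mathrm{Fr}_v$ of the Galois group. Hence $\pi_vT(\varphi)\pi_v^{-1}=T(\mathrm{Fr}_v(\varphi))$. Now take invariants and use (b).
\end{proof}

\section{Logarithms and extensions}

In this section $v$ is a fixed place, good for all the $1$-motives considered.

\subsection{Linear independence of logarithms}
For a commutative algebraic group $G$ over $\Kb$, the $v$-adic logarithm is defined on the points of $G(\Kb_v)$ which lie in a compact subgroup. We call these points {\it bounded}. The $p$-adic analytic subgroup theorem reads as follows (\cite[Thm.~2.2]{FP}, \cite[Thm.~1]{Mat}).

\begin{thm}[Matev, Fuchs--Pham]\label{ast}
Let $\gamma\in G(\Kb)$ be bounded and let $W\subset\Lie G$ be a $\Kb$-subspace with $0\ne\log\gamma\in W\otimes\Kb_v$. Then $\gamma$ lies in an algebraic subgroup $H$ of $G$ with $\Lie H\subset W$.
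\end{thm}

For a $\Kb$-vector space $V$ put $V^\circ=(V\otimes\Kb_v)/V$. This is an exact functor of $V$. Let $\sG$ be semiabelian and let $\sG(K)_b$ be its group of bounded $K$-points. A point $P\in\sG(K)_b$ lifts to a bounded point $\tilde P\in\sG^\natural(K)$. Two lifts differ by an element of $\V(\sG)(K)$, whose logarithm is $K$-rational. So $P\mapsto\log\tilde P$ defines a $\Kb$-linear map, functorial in $\sG$,
\[\kappa\colon \sG(K)_b\otimes_\Z\Kb\to\Tb(\sG)^\circ.\]

\begin{lemma}\label{kappa}
The map $\kappa$ is injective.
\end{lemma}
\begin{proof}
Write an element of the kernel as $\sum_{i=1}^rP_i\otimes c_i$, with the $c_i$ linearly independent over $\Q$. Then $y=\sum c_i\log\tilde P_i$ lies in $\Tb(\sG)$. Apply Theorem \ref{ast} to the point $\gamma=(\tilde P_1,\dots,\tilde P_r,1)$ of $(\sG^\natural)^r\times\G_a$ and to
\[W=\Bigl\{(y_1,\dots,y_r,a):\ \sum c_iy_i=ay\Bigr\}.\]
We get a connected subgroup $H$ with $\Lie H\subset W$ which contains a positive multiple of $\gamma$.

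Choose $\Kb\subset \C$. A period of $H$ has the form $(\lambda_1,\dots,\lambda_r,0)$ with $\lambda_i\in T_\Z(\sG_\C)$ and $\sum c_i\lambda_i=0$. By \S\ref{facts}(b) and the independence of the $c_i$, all $\lambda_i$ vanish. Having no periods, $H$ is a vector group. So it maps to zero in $\sG^r$, and the $P_i$ are torsion.
\end{proof}

\subsection{Reduction to abelian varieties}
Let $\sM=[\su\colon\sL\to\sG]$ and $\sN=[\su'\colon\sL'\to\sG']$. Let $f\colon\Tb(\sM)\to\Tb(\sN)$ be a $\Kb$-linear map commuting with $\pi_v$.

\begin{propose}\label{mixed}
If $\gr^W_{-1}f$ is motivic, then $f$ is motivic.
\end{propose}
\begin{proof}
We first prove this under the stronger assumption that $g=W_{-1}f$ is motivic. A finite extension of $K$ unramified at $v$ replaces $\pi_v$ by a power. So we may assume that $\sL$ and $\sL'$ are constant and that $g\in\Hom(\sG,\sG')\otimes\Kb$. The map $h=\gr_0^Wf$ lies in $\Hom(\sL,\sL')\otimes\Kb$, and by weights $f\circ\delta_\sM=\delta_\sN\circ h$.

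For $x\in\sL$, the point $\su^\natural(x)$ differs from a lift of $\su(x)$ to $\sG^\natural(K)$ by an element of $\V(\sM)(K)$. By \S\ref{facts}(e), the class of $\delta_\sM(x)$ in $\Tb(\sM)^\circ$ is therefore $\kappa(\su(x))$. The same holds for $\sN$. Hence $\kappa\circ g\circ \su=\kappa\circ \su'\circ h$, and Lemma \ref{kappa} gives $g\circ\su=\su'\circ h$. Now $\Hom(\sM,\sN)$ is the kernel of the $\Q$-linear map
\[\Hom(\sL,\sL')_\Q\oplus\Hom(\sG,\sG')\to\Hom(\sL,\sG'(K))_\Q,\qquad (h,g)\mapsto g\su-\su'h.\]
So our pair defines $\varphi\in\Hom(\sM,\sN)\otimes\Kb$. The difference $f-T(\varphi)$ factors through a map $\sL\otimes\Kb\to\Tb(\sG')$, which is zero by weights.

In the general case, consider the transpose $\Tb(\sG'^*)\to\Tb(\sG^*)$ of $W_{-1}f$. It commutes with $\pi_v$ by \S\ref{facts}(c). Its restriction to $W_{-1}$ is the transpose of $\gr^W_{-1}f$, which is motivic. By the first case the transpose of $W_{-1}f$ is motivic, hence so is $W_{-1}f$. The first case now applies to $f$.
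\end{proof}

\section{Biextensions and density one half}

\subsection{An algebraicity criterion}
The following is a variant of the criteria of \cite{CC}, \cite{He} and \cite[\S 5]{Ta}. We include a proof.

\begin{lemma}\label{crit}
Let $f_1,\dots,f_n\in K[[z_1,\dots,z_r]]$ be algebraically independent over $K$. Assume that:
\begin{itemize}
\item[(i)] $f_i\in\cO_v[[z]]$ for all $v\in S$;
\item[(ii)] for some integer $q\geq1$, the numbers $q^{|\tau|+1}\partial^\tau f_i(0)$ are algebraic integers for all multi-indices $\tau$;
\item[(iii)] for each $K\subset\C$ there are a germ $\zeta$ of analytic automorphism of $(\C^r,0)$ and entire functions $g_0,\dots,g_n$ with $g_0(0)\ne0$, $f_i\circ\zeta=g_i/g_0$ and $\log|g_i(w)|\le c(1+|w|^2)$.
\end{itemize}
Then $\dens(S)\le\frac12(1+\frac rn)$.
\end{lemma}
\begin{proof}
We may assume $n>r$. Let $N$ be large and $D=\lceil(N^r\log N)^{1/n}\rceil$. Consider the coefficient of $z^\tau$ in a monomial of degree at most $D$ in the $f_i$. Multiplied by $q^{|\tau|+D}\tau!$, it becomes an algebraic integer whose conjugates are bounded by $c^{|\tau|+D}\tau!$.

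We look for $P\in\Z[X_1,\dots,X_n]$ of degree at most $D$ such that $P(f)$ vanishes to order at least $N$. This means at most $N^r$ equations over $K$ in at least $N^r\log N/n!$ unknowns, with coefficients of logarithmic size at most $cN\log N$. Siegel's lemma gives a solution $P\neq0$ with coefficients bounded by $e^{cN}$. Let $N'\ge N$ be the order of the nonzero series $P(f)$, and let $\alpha$ be a nonzero coefficient in degree $N'$.

Normalize the absolute values with the weights $[K_v:\Q_v]/[K:\Q]$. We have $|\alpha|_v\le1$ for $v\in S$, and $|\alpha|_v\le|q^{N'+D}N'!|_v^{-1}$ at the other finite places. Hence, as $N\to\infty$,
\[\sum_{v\nmid\infty}\log|\alpha|_v\le(1-\dens(S)+o(1))\,N'\log N'.\]
At a complex embedding, the entire function $g_0^D\cdot(P(f)\circ\zeta)$ is bounded by $e^{cN'}$ on the polydisc of radius $(N'/D)^{1/2}$. Its leading form is that of $P(f)$, up to the factor $g_0(0)^D$ and a fixed linear change of variables. Since $\log D\le(r/n+o(1))\log N'$, Cauchy's inequality gives
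\[\sum_{v\mid\infty}\log|\alpha|_v\le-\tfrac12\bigl(1-\tfrac rn-o(1)\bigr)N'\log N'.\]
The product formula yields the claim.
\end{proof}

\subsection{The horizontal section}
Let $Z$ be an abelian variety over $K$, and $\mathcal P$ the Poincar\'e biextension on $Z\times Z^*$. The group $Z^{*\natural}$ classifies line bundles with integrable connection on $Z$. So on $Z\times Z^{*\natural}$ the bundle $\mathcal P$ has a connection relative to $Z^{*\natural}$, and symmetrically on $Z^\natural\times Z^*$. Together they give Deligne's connection $\nabla$ on the pull-back of $\mathcal P$ to $Z^\natural\times Z^{*\natural}$. Both partial group laws are horizontal, and the curvature is the invariant form
\[\bigl((x,y),(x',y')\bigr)\mapsto\langle x,y'\rangle-\langle x',y\rangle\]
(\cite[10.2.7]{De}, \cite{Ber}).

Let $W\subset T_S(Z)$ be a subobject. Its annihilator $W^\perp\subset T_S(Z^*)$ is also a subobject. Let $X\subset Z^\natural$ and $Y\subset Z^{*\natural}$ be the formal subgroups over $K$ with Lie algebras $W$ and $W^\perp$. The connection is flat on $X\times Y$. Let $s$ be the horizontal section of $\mathcal P$ on $X\times Y$ whose value at the origin is the unit. By uniqueness, $s$ is multiplicative in each variable.

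Choose an algebraic trivialization $e$ of $\mathcal P$ near the origin of $Z\times Z^*$ which is the unit section on both axes, and write
\[s=\theta\cdot e.\]
Then $\theta$ is a formal function on $X\times Y$, equal to $1$ on the axes. By the construction of $\nabla$ we have $\nabla_\xi e=0$ for $\xi\in\V(Z)$. So $\theta$ is invariant under the formal vector group attached to $W\cap\V(Z)$. Finally, choose rational functions on $Z^\natural$ and $Z^{*\natural}$, regular at the origin, which restrict to coordinates $x$ on $X$ and $y$ on $Y$.

\begin{lemma}\label{integral}
We have $\theta\in\cO_v[[x,y]]$ for almost all $v\in S$.
\end{lemma}
\begin{proof}
We discard finitely many places as needed. Let $p=p_v$ and $\Lambda=T(Z_{\cO_v})$. The direct summand $W_v=\Lambda\cap(W\otimes K_v)$ is stable under $pF_v$ and $F_v^{-1}$. So it is the Dieudonn\'e module of a $p$-divisible subgroup of $Z_{k_v}[p^\infty]$. The Hodge filtration of this subgroup is the kernel of $pF_v$ on $W_v/p$, that is, $(W_v/p)\cap\V(Z_{k_v})$. For almost all $v$ this is the reduction of $W_v\cap\V(Z_{\cO_v})$.

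By Grothendieck--Messing theory \cite[V.1.6]{Me}, the subgroup lifts to $\mathcal G\to Z_{\cO_v}[p^\infty]$. The formal group of the universal extension of $\mathcal G$ maps to that of $Z^\natural_{\cO_v}$, with differential $W_v\subset\Lambda$ \cite[IV.1, V.2]{Me}. Thus $X$ extends to a smooth formal subgroup over $\cO_v$. It is an extension of the $p$-divisible formal group $\hat{\mathcal G}$ by the formal vector group attached to $W_v\cap\V(Z_{\cO_v})$. Likewise $Y$ extends. We may assume that $x$ and $y$ are coordinates over $\cO_v$, and that $e$ and $\nabla$ extend over $\cO_v$.

Write $\theta=\sum_b\theta_by^b$. The $\theta_b$ are formal functions on $\hat{\mathcal G}$ with coefficients in $K_v$, and $\theta_0=1$. Horizontality says that $\theta^{-1}\partial\theta/\partial y_j$ is integral for every $j$. Hence $b!\,\theta_b$ is integral. Multiplicativity says that
\[\theta(x+x',y)=\theta(x,y)\,\theta(x',y)\,\gamma(x,x',y),\]
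where $+$ is the group law, $\gamma$ is integral, and $\gamma(x,x',0)=1$.

Suppose that some $\theta_b$ is not integral, and take $|b|$ minimal. Comparing coefficients of $y^b$ shows that $\theta_b(x+x')-\theta_b(x)-\theta_b(x')$ is integral. Let $j>0$ be minimal with $p^j\theta_b$ integral. The reduction of $p^j\theta_b$ is then a nonzero homomorphism $\hat{\mathcal G}_{k_v}\to\hat\G_a$. This is impossible, since $p$ is an isogeny on the source and zero on the target.
\end{proof}

\begin{lemma}\label{growth}
The series $\theta$ satisfies conditions {\rm (ii)} and {\rm (iii)} of Lemma \ref{crit}, with $\zeta$ induced by the exponential maps.
\end{lemma}
\begin{proof}
Near the origin of $Z^\natural\times Z^{*\natural}$ there are algebraic vector fields dual to $(x,y)$ and tangent to the invariant distribution $W\oplus W^\perp$. The logarithmic derivatives of $\theta$ along them are restrictions of regular functions. So $\theta$ lies in a finitely generated $K$-subalgebra of $K[[x,y]]$ stable under the partial derivatives. A derivative of order $N$ of $\theta$ is then a polynomial of degree at most $cN+1$ in the generators, with denominator dividing the $N$th power of a fixed integer. This gives (ii).

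Over $\C$, the section $s$ extends to a horizontal, nowhere vanishing section on $W_\C\times W_\C^\perp$. Give $\mathcal P$ the hermitian metric with invariant curvature for which the unit has norm one. By uniqueness of such metrics, the partial group laws are isometries. So $\log\|s\|$ is continuous and additive in each variable, hence is $O(|w|^2)$.

Write $e=a/b$, where $a$ and $b$ are global sections of $\mathcal P\otimes\cL$ and $\cL$ that do not vanish at the origin, for a suitable line bundle $\cL$ on $Z\times Z^*$. Then $\theta=sb/a$. By the Appell--Humbert theorem, the pull-back of $\mathcal P\otimes\cL$ to the universal cover has a holomorphic trivialization whose norm has logarithm $O(1+|w|^2)$. Dividing $sb$ and $a$ by it gives (iii).
\end{proof}

\subsection{Abelian varieties}
Let $G_1\subset Z^\natural$ and $G_2\subset Z^{*\natural}$ be the Zariski closures of $X$ and $Y$. They are connected algebraic subgroups. Let $Z_1\subset Z$ and $Z_2\subset Z^*$ be their images.

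\begin{propose}\label{orth}
If $\dens(S)>1/2$, the composite $Z_2\to Z^*\to Z_1^*$ is zero. In particular, $\dim Z_1+\dim Z_2\le\dim Z$.
\end{propose}
\begin{proof}
The formal group $X^m\times Y^m$ has dimension $2m\dim Z$. It carries the $m^2$ functions $\theta_{ij}$, the pull-backs of $\theta$ from the $i$th factor $X$ and the $j$th factor $Y$. Take $m$ with $\frac12+\frac{\dim Z}{m}<\dens(S)$. By Lemmas \ref{crit}, \ref{integral} and \ref{growth}, the $\theta_{ij}$ are algebraically dependent.

The function field $\mathcal F$ of $G=G_1^m\times G_2^m$ embeds in the fraction field of the ring of $X^m\times Y^m$. For every invariant vector field $\xi\in W^m\oplus(W^\perp)^m$ we have $\xi\theta_{ij}/\theta_{ij}\in\mathcal F$. We now use a classical argument of Kolchin. Take a relation $\sum_\nu h_\nu=0$ with the least number of terms, where the $h_\nu$ are distinct monomials in the $\theta_{ij}$ multiplied by elements of $\mathcal F^*$. Applying $\xi$ and eliminating one term, we see that all the $\xi h_\nu/h_\nu$ are equal. So the ratio of two terms is constant. Hence $\prod\theta_{ij}^{n_{ij}}\in\mathcal F$ for some integers $n_{ij}$, not all zero.

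Thus the line bundle $\bigotimes\mathcal P_{ij}^{\otimes n_{ij}}$ on $G$ has a nonzero rational section $\rho$ with $\nabla_\xi\rho=0$ for all $\xi$ as above. Suppose $\rho$ has a zero or a pole along a prime divisor $\Delta$ with local equation $h$. Then $\xi h/h$ is regular along $\Delta$, so $\xi$ lies in the Lie algebra of the stabilizer of $\Delta$. This stabilizer therefore contains $X^m\times Y^m$, and so equals $G$, which is absurd. Hence the line bundle is trivial.

Restrict to a pair of factors with $n_{ij}\ne0$. We find that a nonzero power of $\mathcal P$ is trivial on $G_1\times G_2$. This group is a torsor under a vector group over $Z_1\times Z_2$, so the same power is trivial on $Z_1\times Z_2$. The homomorphism $Z_2\to Z_1^*$ is therefore torsion, hence zero.
\end{proof}

\begin{cor}\label{abfull}
If $\dens(S)>1/2$, every morphism $t\colon T_S(A)\to T_S(A')$ between realizations of abelian varieties comes from $\Hom(A,A')$.
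\end{cor}
\begin{proof}
For almost all $v\in S$, the map $t$ sends $\Lambda=T(A_{\cO_v})$ into $\Lambda'=T(A'_{\cO_v})$. By \eqref{hodge} it sends $\V(A)$ into $\V(A')$ modulo infinitely many primes, hence over $K$.

Take $Z=A\times A'$ and let $W$ be the graph of $t$, so that $W^\perp$ is the graph of $-t^*$. The images of $W$ in $\Lie Z$ and of $W^\perp$ in $\Lie Z^*$ are graphs, of dimensions $\dim A$ and $\dim A'$. They are contained in $\Lie Z_1$ and $\Lie Z_2$, and by Proposition \ref{orth} they are equal to them. So $Z_1$ is the graph of some $\varphi\in\Hom(A,A')$, and $Z_2$ is the graph of $-\varphi^*$.

Put $t_1=t-T(\varphi)$. Both $t_1$ and its transpose induce zero on the Lie algebras of the abelian varieties. That is, $t_1(T(A))\subset\V(A')$ and $t_1(\V(A))=0$. For almost all $v\in S$, \eqref{hodge} gives
\[t_1\Lambda=F_v\,t_1\bigl(\V(A_{\cO_v})+p_v\Lambda\bigr)\subset p_vF_v\V(A'_{\cO_v})\subset p_v\Lambda'.\]
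Hence $t_1=0$.
\end{proof}

\section{Tubes and a single Frobenius}

\subsection{Sections on a tube}
Let $B$ be an abelian variety over a number field $L$, with good reduction at a place $w$, which may be ramified. Let $\varpi$ be a uniformizer, $k$ the residue field, and $\cB$ the abelian scheme over $\cO_w$. Fix an ample line bundle on $B$ and an extension $\cL$ of it to $\cB$. Let $A_0\subset B_k$ be an abelian subvariety, with ideal $I\subset\cO_\cB$. Put
\[a=\dim A_0,\qquad n=\dim B+1.\]
The tube $\tube\subset B_{L_w}^{\rm an}$ is the locus $|I|<1$, and the closed tube of radius $\eta$ is the locus $|I|\le\eta$. We measure sections of $\cL$ with the norm given by the model.

\begin{lemma}\label{count}
Let $y_0,\dots,y_n$ be analytic sections of $\cL$ on $\tube$. For all integers $J\ge D\ge1$ there is a nonzero form $P\in\Z[X_0,\dots,X_n]$ of degree $D$, with coefficients bounded by $\exp(c(J/D)^{n-a})$, such that
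\[\|P(y_0,\dots,y_n)\|\le c^D|\varpi|^J\]
on the closed tube of radius $|\varpi|$.
\end{lemma}
\begin{proof}
Locally $I$ is generated by a regular sequence of length $n-a$ beginning with $\varpi$. The bundle $\mathcal N=I/I^2$ is an extension of the conormal bundle of $A_0$ in $B_k$, which is trivial, by $\cO_{A_0}$. Put
\[\cR_j=\sum_{i\ge j}\varpi^{-i}I^{2i}\subset\cO_\cB[1/\varpi].\]
Then $\cR_0$ is a sheaf of rings, and $\cR_j$ is an ideal containing $\varpi^j$.

Multiplication by $\varpi^{-j}$ induces a surjection $I^{2j}/I^{2j+1}\to\cR_j/\cR_{j+1}$. It is also injective. Indeed, if $f\in I^{2j}$ and $\varpi^{-j}f\in\cR_{j+1}$, then $\varpi^mf\in I^{m+2j+1}$ for large $m$, and $\varpi$ is not a zero divisor in $\bigoplus I^i/I^{i+1}$. So $\cR_j/\cR_{j+1}\simeq\mathrm{Sym}^{2j}\mathcal N$ is an iterated extension of copies of $\cO_{A_0}$. It follows that $H^0(\cB,\cL^D\otimes\cR_0/\cR_J)$ has length at most
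\[h^0(A_0,\cL^D)\sum_{j<J}\binom{2j+n-a-1}{n-a-1}\le cD^aJ^{n-a}.\]

Over an affine open $U\subset\cB$, the closed tube of radius $|\varpi|^{1/2}$ is the affinoid with algebra $\cR_0(U)^\wedge[1/\varpi]$, the completion being $\varpi$-adic. Multiply the $y_i$ by a fixed power of $\varpi$, so that they become sections of $\cL\otimes\cR_0^\wedge$. Each form $P$ of degree $D$ then gives an element of the finite group $H^0(\cB,\cL^D\otimes\cR_0/\cR_J)$. There are at least $D^n/n!$ monomials. By the pigeonhole principle, some $P\ne0$ of the stated size maps to zero. Finally, sections of $\cR_J\cR_0^\wedge$ have absolute value at most $|\varpi|^J$ where $|I|\le|\varpi|$.
\end{proof}

\subsection{Classes vanishing on an abelian subvariety}
The de Rham cohomology of $\tube$ is the rigid cohomology of $A_0$. It is functorial in $A_0$ and agrees with crystalline cohomology tensored with $L_w$ \cite[\S 1]{Bt}. We say that $\omega\in H^1_{\rm dR}(B)$ {\it vanishes on $A_0$} if its restriction to $\tube$ is zero.

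We need the following case of Philippon's zero estimate \cite[Thm.~2.1]{Ph}. Let $G$ be a connected commutative algebraic group of dimension $n$ over $\overline L$, embedded in a projective space, and let $\mathfrak w\subset\Lie G$ be a subspace. Suppose that a form of degree $D$, not identically zero on $G$, vanishes at the origin to order greater than $nN$ along $\mathfrak w$. Then there is a connected subgroup $H\ne G$ with
\begin{equation}\label{zero}
N^{\dim\mathfrak w/(\mathfrak w\cap\Lie H)}\le c\,D^{\dim G/H}.
\end{equation}

\begin{propose}\label{subgroup}
Suppose that $\omega\in H^1_{\rm dR}(B)$ vanishes on $A_0$. Then, after a finite extension of $L$, there is an abelian subvariety $B'\subset B$ such that $\omega|_{B'}=0$ and $A_0$ maps to zero in $(B/B')_k$.
\end{propose}
\begin{proof}
Let $B'$ be the largest abelian subvariety of $B_{\overline L}$ on which $\omega$ vanishes. We may assume it is defined over $L$. The class $\omega$ comes from a class on $B/B'$. The latter vanishes on the image of $A_0$, because surjections of abelian varieties are injective on $H^1$. So we may assume $B'=0$ and $a>0$, and we seek a contradiction.

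{\it The group.} The class $\omega$ defines a $\G_a$-torsor $G\to B$ with an integrable connection, given by a $1$-form $\vartheta$ on $G$. The torsor is a commutative extension of $B$ by $\G_a$ \cite[VII, no.~17]{Se1}, of dimension $n$. The form $\vartheta$ differs from an invariant form by the pull-back of a global form on $B$, so it is invariant. Let $\mathfrak w\subset\Lie G$ be its kernel. A connected subgroup $H$ with $\Lie H\subset\mathfrak w$ is a horizontal section over an abelian subvariety of $B$. Since $B'=0$, this forces $H=0$.

So in \eqref{zero} the two exponents are equal unless $H=0$, in which case they are $n-1$ and $n$. Therefore a form of degree $D$ which is nonzero on $G$ has order at most $cD^{n/(n-1)}$ along $\mathfrak w$.

{\it The auxiliary function.} Since $G\to B$ is affine, we may replace $\cL$ by a power and embed $G$ in a projective space by sections $x_0,\dots,x_r$ of the pull-back of $\cL$, defined over $L$. We may assume that $x_0(0)\ne0$ and that $x_1/x_0,\dots,x_n/x_0$ are algebraically independent. By hypothesis there is an analytic section $\iota\colon\tube\to G^{\rm an}$ with $\iota^*\vartheta=0$. We normalize it by $\iota(0)=0$.

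For a large integer $m$, apply Lemma \ref{count} to $y_i=\iota^*x_i$ with
\[D=m^{2n-3},\qquad J=m^{2n-1}.\]
As $a\ge1$, the coefficients of $P$ are bounded by $\exp(cm^{2n-2})$. The rational function $f=P(x_0,\dots,x_n)/x_0^D$ is nonzero. Let $\partial_1,\dots,\partial_{n-1}$ be a basis of $\mathfrak w$. By the zero estimate, $\alpha=\partial^\tau f(0)$ is nonzero for some $\tau$ with
\[|\tau|\le N:=cD^{n/(n-1)}=c\,m^{2n-1-\frac1{n-1}}.\]

{\it The contradiction.} Choose a small affinoid polydisc around the origin of $B$, inside the closed tube of radius $|\varpi|$, on which $y_0$ is invertible. On it we have $|\iota^*f|\le c^D|\varpi|^J$. The $\partial_j$ are tangent to $\iota$, and their images on $B$ are bounded operators on the functions on the polydisc. Hence
\[\log|\alpha|_w\le J\log|\varpi|+cN.\]
On the other hand, the $\partial_j$ preserve the coordinate ring of an affine neighbourhood of the origin in $G$. The usual estimate for iterated derivations \cite[Ch.~IV, \S 2]{La} bounds the logarithmic height of $\alpha\in L$ by $c(m^{2n-2}+N\log N)$. This is $o(J)$, which contradicts Liouville's inequality for large $m$.
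\end{proof}

\subsection{Regular places}
Let $A$ be an abelian variety over $K$, and $K_A$ the field of definition of its geometric endomorphisms. The semisimple algebra $R=\End(A_{\Kb})\otimes\Kb$ acts faithfully on $V=\Tb(A)$. Choose primitive idempotents $e_1,\dots,e_h$, one in each simple factor of $R$, and put $V_i=e_iV$. Then
\begin{equation}\label{isotypic}
V\simeq\bigoplus_iRe_i\otimes V_i,\qquad R=\prod_i\End_{\Kb}(Re_i).
\end{equation}
Let $v$ be a good place which splits completely in $K_A$, so that $R$ commutes with $\pi_v$. A $\Kb$-subspace $U\subset V$ is {\it stable} if $U\otimes\Kb_v$ is stable under $\pi_v$.

\begin{lemma}\label{eigen}
Let $U\subset V_i$ be stable. If $U\ne V_i$, every eigenvalue of $\pi_v$ on $V_i$ occurs on $V_i/U$. If $U\ne0$, every such eigenvalue occurs on $U$.
\end{lemma}
\begin{proof}
By \S\ref{facts}(c), the second assertion is the first one for $A^*$. For the first, let $Q=\sum_{j=0}^mq_jX^j$ be the characteristic polynomial of $\pi_v$ on $V_i/U$. Its coefficients are algebraic. Choose a nonzero $\Kb$-linear form on $V_i/U$, and view it as a form $\lambda=\lambda e_i$ on $V$. Then $\lambda\in H^1_{\rm dR}(A_{\Kb})$ and $\lambda\circ Q(\pi_v)=0$.

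Let $B=A^{m+1}$, and let $A_0$ be the image of $A_{k_v}$ under $(1,\pi_v,\dots,\pi_v^m)$. The class $\omega=(q_0\lambda,\dots,q_m\lambda)$ is defined over a number field and vanishes on $A_0$. Let $B'$ be as in Proposition \ref{subgroup}. It is the image of an idempotent matrix $(\epsilon_{jl})$ with entries in $\End(A_{\Kb})$. The two properties of $B'$ read
\[\sum_jq_j\lambda\epsilon_{jl}=0\quad\text{for all }l,\qquad\quad\sum_l\epsilon_{jl}\pi_v^l=\pi_v^j\quad\text{for all }j.\]
Put $r_l=\sum_jq_je_i\epsilon_{jl}\in e_iR$, so that $\lambda r_l=0$. The right module $e_iR$ is simple and $r\mapsto\lambda r$ is nonzero on it. Hence $r_l=0$. We conclude that $e_iQ(\pi_v)=\sum_lr_l\pi_v^l=0$.
\end{proof}

\begin{defn}\label{regular}
A good place $v$ which splits completely in $K_A$ is {\it regular} for $A$ if the $V_i$ can be numbered so that, for each $i$, the operator $\pi_v$ has an eigenvalue $\alpha_i$ on $V_i$ whose multiplicity on $V_1\oplus\dots\oplus V_i$ is one.
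\end{defn}

\begin{propose}\label{commutant}
If $v$ is regular, the $\Kb$-linear endomorphisms of $V$ commuting with $\pi_v$ are the elements of $R$.
\end{propose}
\begin{proof}
Let $t\colon V_j\to V_i$ commute with $\pi_v$. Suppose $i\ne j$ and $t\ne0$. The image of $t$ is a quotient of $V_j$ and a subspace of $V_i$. By Lemma \ref{eigen}, both $\alpha_i$ and $\alpha_j$ occur on it. So $\alpha_{\max(i,j)}$ occurs on both $V_i$ and $V_j$, contrary to regularity.

Suppose $i=j$. Then $t$ acts on the $\alpha_i$-eigenline by a scalar $\beta$, which lies in $\Kb$ because it is an eigenvalue of $t$. The eigenvalue $\alpha_i$ does not occur on $V_i/\ker(t-\beta)$. By Lemma \ref{eigen}, $t=\beta$. We conclude by \eqref{isotypic}.
\end{proof}

\begin{propose}\label{dense}
The regular places have natural density $1/[K_A:K]$.
\end{propose}
\begin{proof}
It suffices to treat the case $K=K_A$. Embed $\Kb$ in $\overline\Q_\ell$, and let $\Gamma$ be the Zariski closure of the Galois group acting on $V_\ell(A)\otimes\overline\Q_\ell$. Put $U_i=e_i(V_\ell(A)\otimes\overline\Q_\ell)$. By Faltings \cite{Fa}, $\Gamma^0$ is reductive, and the $\Gamma$-modules $U_i$ are irreducible and pairwise non-isomorphic under $\Gamma^0$.

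Endomorphisms of $A_{k_v}$ have the same traces in $\ell$-adic and crystalline cohomology \cite{KM}. So $\mathrm{Fr}_v$ on $U_i$ and $\pi_v$ on $V_i$ have the same characteristic polynomial. Let $\Omega\subset\Gamma$ be the set of elements whose eigenvalues on the $U_i$ satisfy the condition of Definition \ref{regular}. It is stable under conjugation. It is also open. Indeed, if $\chi_i$ is the characteristic polynomial on $U_i$, the condition fails at $i$ for a given numbering exactly when $\chi_i$ divides the $(\dim U_i)$th power of $(\chi_1\cdots\chi_i)'$. By the Chebotarev theorem \cite[I.2.2]{Se2}, it remains to show that $\Omega$ meets every component of $\Gamma$.

In a given component, choose an element $g$ normalizing a Borel subgroup of $\Gamma^0$ and a maximal torus $\Theta$ in it. It acts on $\Theta$ with finite order. It preserves the highest weight line of each $U_i$, so it fixes the highest weights $\lambda_i$, which are distinct. Choose a cocharacter $\nu$ of $\Theta$, positive on the positive roots, such that the integers $m_i=\langle\lambda_i,\nu\rangle$ are distinct. Replacing $\nu$ by the sum of its $g$-conjugates, we may assume that it commutes with $g$. Number the $U_i$ so that $m_1<\dots<m_h$.

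The eigenvalues of $g\nu(z)$ on $U_i$ have the form $\beta z^m$ with $\beta\neq 0$ and $m\le m_i$. Exactly one of them has $m=m_i$. Hence $g\nu(z)\in\Omega$ for all but finitely many $z$.
\end{proof}

\section{Fullness of the partial Ogus realizations}

\subsection{Simple objects}

\begin{lemma}\label{simple}
If $\dens(S)>1/2$ and $\sM$ is simple in $\MQ$, then $T_S(\sM)$ is simple.
\end{lemma}
\begin{proof}
A simple $1$-motive is pure. Let $W\subset T_S(\sM)$ be a subobject.

If $\sM$ is a lattice or a torus, let $L$ be a finite Galois extension of $K$ splitting it. Then $T(\sM_L)=\Q^r\otimes L$, and $F_w$ is $1\otimes\sigma_w$ up to a power of $p_w$. The field generated by the ratios of the Pl\"ucker coordinates of $W_L$ is $\Q$ by Lemma \ref{field}. So $W_L$ comes from a subspace of $\Q^r$, which is Galois stable because $W$ is defined over $K$. Hence $W$ is zero or everything.

Let now $\sM=Z$ be a simple abelian variety. By Proposition \ref{orth}, $Z_1=0$ or $Z_2=0$. That is, $W\subset\V(Z)$ or $W^\perp\subset\V(Z^*)$. So it suffices to prove the following, for any abelian variety $A$: a subobject $W\subset T_S(A)$ contained in $\V(A)$ is zero.

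Enlarge $K$ so that $K=K_A$ and $R_K=\End(A)\otimes K$ is split, and replace $W$ by $R_KW$. Suppose $W\ne0$. Its annihilator is $(1-\epsilon)R_K$ for a central idempotent $\epsilon\ne0$. Conjugation by $F_v$ preserves the annihilator, so it fixes $\epsilon$, for almost all $v\in S$. By Lemma \ref{coeff}, $\epsilon\in\End(A)$.

Fix such a place $v$. By \eqref{hodge}, both $F_v$ and $F_v^{-1}$ preserve the lattice $\Lambda\cap(W\otimes K_v)$. So the eigenvalues of $\pi_v$ on $W$ are $v$-adic units. Whenever $e_i\epsilon\ne0$, the stable subspace $e_iW_{\Kb}\subset V_i$ is nonzero. By Lemma \ref{eigen}, all the eigenvalues of $\pi_v$ on $T(\epsilon A)$ are units. But their product is $(\#k_v)^{\dim\epsilon A}$, a contradiction.
\end{proof}

\subsection{The main Theorems}

\begin{thm}\label{main1}
Let $S$ be a set of unramified places of $K$ with $\dens(S)>1/2$. Then $T_S\colon\MQ\to\Og_S(K)$ is fully faithful, and its essential image is stable under subquotients.
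\end{thm}
\begin{proof}
Faithfulness follows from \S\ref{facts}(b). Let $f\colon T_S(\sM)\to T_S(\sN)$ be a morphism. By Corollary \ref{abfull}, $\gr^W_{-1}f$ is motivic. Proposition \ref{mixed}, applied at one good place where $f$ commutes with $F_v$, shows that $f$ is motivic. By Lemma \ref{coeff}(1), it comes from $\Hom(\sM,\sN)$.

Let $W\subset T_S(\sM)$ be a nonzero subobject, and $W_0\subset W$ a simple one. By Lemma \ref{simple} and the Jordan--H\"older theorem, $W_0\simeq T_S(\sM_0)$ for a simple $\sM_0$. By full faithfulness, the inclusion of $W_0$ comes from a monomorphism $\sM_0\to\sM$. Apply induction on the length to $W/W_0\subset T_S(\sM/\sM_0)$. We find that $W$ comes from a subobject of $\sM$. Quotients follow by exactness.
\end{proof}

\begin{thm}\label{main2}
Let $\sM$ and $\sN$ be $1$-motives over $K$, and let $A$ be the product of their abelian parts. Let $v$ be good for $\sM$ and $\sN$ and regular for $A$. Then the space of $\Kb$-linear maps $\Tb(\sM)\to\Tb(\sN)$ commuting with $\pi_v$ is
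\[\Hom(\sM_{K_v},\sN_{K_v})\otimes_\Q\Kb.\]
Such places have natural density $1/[K_A:K]$.
\end{thm}
\begin{proof}
Let $f$ commute with $\pi_v$. View $\gr^W_{-1}f$ as an endomorphism of $\Tb(A)$. It is motivic by Proposition \ref{commutant}, so $f$ is motivic by Proposition \ref{mixed}. Now apply Lemma \ref{coeff}(2). The last assertion is Proposition \ref{dense}.
\end{proof}

\begin{cor}\label{relative}
Let $\Sigma$ be a set of good places. Assume one of the following:
\begin{enumerate}
\item $\Sigma$ has natural density one;
\item $\Sigma$ contains a regular place, and all morphisms $\sM_{\Kb}\to\sN_{\Kb}$ are defined over $K$.
\end{enumerate}
Then the space of $K$-linear maps $T(\sM)\to T(\sN)$ commuting with $\pi_v$ for all $v\in\Sigma$ is $\Hom(\sM,\sN)\otimes_\Q K$.
\end{cor}
\begin{proof}
In both cases $\Sigma$ contains a regular place, so such a map $f$ lies in $\Hom(\sM_{\Kb},\sN_{\Kb})\otimes\Kb$. It is invariant under the Galois action on the first factor. This is clear in case (2), and follows from Lemma \ref{coeff}(2) and the Chebotarev theorem in case (1). So $f\in\Hom(\sM,\sN)\otimes\Kb$. Its coefficients lie in $K$ because $f$ is defined over $K$.
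\end{proof}

\begin{example}\label{sharp}
The bound in Theorem \ref{main1} is optimal for every $K$. Choose a prime $q$ with $\sqrt q\notin K$. Let $S$ consist of the unramified places above the primes which split in $\Q(\sqrt q)$, so that $\dens(S)=1/2$. Let $\sM\ne0$ be any $1$-motive, and $\sN$ its quadratic twist by $K(\sqrt q)$. The twisting isomorphism $\varphi$ has Galois conjugate $-\varphi$. So $\sqrt q\,T(\varphi)$ is defined over $K$, and it commutes with $F_v$ for almost all $v\in S$. By \S\ref{facts}(b) it is not the realization of a morphism.
\end{example}

\begin{example}\label{places}
If $A=0$, every good place is regular. Suppose $A$ is isogenous to a power of an abelian variety $A_1$ whose only geometric endomorphisms are scalars. Then a good place $v$ is regular exactly when the characteristic polynomial of Frobenius of $A_1$ has a simple root.

For instance, take $K=\Q$ and let $A_1$ be an elliptic curve without complex multiplication. Every good prime is then regular. If moreover the lattices of $\sM$ and $\sN$ are constant and their tori are split, a $\Q$-linear map $T(\sM)\to T(\sN)$ comes from a morphism as soon as it commutes with $F_p$ for one good prime $p$.

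Some hypothesis on $v$ is needed in Theorem \ref{main2}. If this elliptic curve is supersingular at $p\ge5$, and $p$ is inert in a quadratic field, then over that field $\pi_v=-p$ commutes with every linear map.
\end{example}

\begin{remark}\label{open}
Let $0<\dens(S)\le1/2$, and suppose that $S$ contains infinitely many regular places. By Theorem \ref{main2} and Lemma \ref{coeff}, every morphism $T_S(\sM)\to T_S(\sN)$ is motivic, with coefficients in a field of degree at most $1/\dens(S)$. We have not been able to remove the assumption on regular places.

More ambitiously, one may ask whether a $K$-linear map commuting with the {\it semilinear} $F_v$ at one arbitrary good place is always motivic. Proposition \ref{mixed} reduces this to abelian varieties. Lemma \ref{eigen}, however, controls only the sets of eigenvalues. It does not separate, for instance, two non-isogenous elliptic curves with isogenous reductions at $v$.
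\end{remark}

\end{document}
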